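\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\taut}{\mathrm{taut}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[teo]{Remark}

\begin{document}

\title[A closed formula for the image Milnor number]{A closed formula for the image Milnor number of weighted-homogeneous map-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58K60; Secondary 14C05, 14C17}
\keywords{Image Milnor number, weighted homogeneous singularities, Hilbert schemes of points, Thom polynomials}

\begin{abstract}
We express the image Milnor number of an $\A$-finite weighted-homogeneous map-germ $(\C^n,0)\to(\C^{n+1},0)$ as a sum over monomial ideals. The formula holds in every dimension and corank, provided that the germ has a stable perturbation with graded local algebras. This condition is automatic for $n\le14$ and for $n=16$. For $n=15$ the formula needs one correction term, which we compute. For all $n\le 16$, and for all $n$ in corank at most two, the sum is evaluated by products over the hooks of Young diagrams.
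\end{abstract}

\maketitle

\section{Introduction}

The image of a stable perturbation of an $\A$-finite germ $F\colon(\C^n,0)\to(\C^{n+1},0)$ is homotopy equivalent to a wedge of $n$-spheres \cite{Mond}. Their number is the \emph{image Milnor number} $\mu_I(F)$. When $F$ is weighted-homogeneous, one would like to read $\mu_I(F)$ off the weights and degrees, as the Milnor--Orlik formula does for functions.

Such formulas were found by Mond for $n=2$ \cite{MondQH}, by Ohmoto for $n=3$ \cite{Oh}, and by Pallar\'es and Pe\~nafort for $n=4,5$ \cite{PP}. Koncki and Rim\'anyi \cite{KR} then covered Mather's nice dimensions $n\le14$. Both \cite{PP} and \cite{KR} obtain the coefficients by solving a linear system made from sample germs. In \cite{KR} the samples are the Mather singularities, so the method ends with the nice dimensions. For a recent application of these formulas to Mond's conjecture, see \cite{Rim}.

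Here we give one expression $\nu(w,d)$, defined for all $n$, with no coefficients to be fitted. We prove that $\mu_I(F)=\nu(w,d)$ whenever $F$ has a stable perturbation whose local algebras are graded. This settles all germs with $n\le14$ or $n=16$, and several classes of germs in arbitrary dimension. For $n=15$, a generic perturbation may retain unstable points, and $\nu-\mu_I$ is exactly their number. We thus obtain explicit formulas for every germ with $n\le16$.

The proof uses Hilbert schemes of points. After resolving singularities, the space of $k$-tuples in the fibres of a perturbation carries two bundles of the same rank. One is the logarithmic tangent bundle, which computes the topology. The other is made of tautological bundles, so its Chern classes are explicit. Gluing the Euler fields of the local algebras shows that the two have the same Euler number.

Several ingredients come from earlier work. In corank one, the passage through multiple point spaces is due to Goryunov and Mond \cite{GM}. Ohmoto \cite{Oh2} used Hilbert schemes for multi-singularity loci, and Feh\'er and Rim\'anyi \cite{FR} wrote Thom series as sums over monomial ideals. Stapleton \cite{Sta} identified the logarithmic vector fields on the Hilbert scheme of a surface with a tautological bundle. Our hypothesis on the local algebras is modelled on the one used by Damon and Mond \cite{DM} for discriminants.

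We do not obtain a closed formula for all germs with $n\ge17$. Without the hypothesis on the perturbation we prove only Proposition \ref{logformula}, which determines $\mu_I$ from the weights and degrees but involves a resolution of singularities.

\section{Formulas for $\mu_I$}\label{results}

Throughout, $F\colon(\C^n,0)\to(\C^{n+1},0)$ is $\A$-finite and weighted-homogeneous, with positive integer weights $w=(w_1,\dots,w_n)$ and degrees $d=(d_0,\dots,d_n)$. We use \cite{MNB} for the standard theory of stability and contact equivalence. Put
\[
\sigma_n=w_1\cdots w_n,\qquad s_0=\frac{d_0\cdots d_n}{\sigma_n},\qquad
\sum_{k\ge0}c_kt^k=\frac{\prod_j(1+d_jt)}{\prod_i(1+w_it)}.
\]

A \emph{perturbation} is a member $f=f_u$ of an unfolding of $F$, taken over a small closed ball $B$ centred at $0\in\C^{n+1}$, with $u$ sufficiently small. It is \emph{generic} if the unfolding is stable and $u$ avoids a set of measure zero. For a stable or generic perturbation we set
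\[
\mu_I(F)=(-1)^n\big(\chi(\operatorname{Im}f\cap B)-1\big).
\]
By Proposition \ref{logformula}, this does not depend on $f$. It is the usual image Milnor number whenever $F$ has a stabilisation.

A local algebra is \emph{graded} if it can be presented by weighted-homogeneous equations with positive weights. We say that $F$ has a \emph{graded stabilisation} if some unfolding has, for arbitrarily small $u$, stable members $f_u$ all of whose local algebras are graded.

\subsection*{The closed formula}
Let $H_k\subset\Hilb^k(\C^n)$ be the closure of the set of reduced subschemes. A monomial ideal $I_\lambda$ of colength $k$ is determined by the set $\lambda\subset\mathbb N^n$ of the $k$ exponents outside it. Let $e_\lambda(w)$ be the equivariant multiplicity of $H_k$ at $I_\lambda$ \cite[Section 4]{Bri}. At a smooth point it is the inverse of the product of the tangent weights. Define
\begin{gather}
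\varphi(z)=-t\,\prod_{j=0}^n\frac{d_j-z}{1+(d_j-z)t}\ \prod_{i=1}^n\big(1+(w_i-z)t\big),\notag\\
Z(w,d)=\sum_\lambda e_\lambda(w)\prod_{\alpha\in\lambda}\varphi(\alpha\cdot w),\label{Z}\\
\nu(w,d)=\frac{(-1)^{n+1}}{d_0\cdots d_n}\Big[\,Z(w,d)\prod_{j=0}^n(1+d_jt)\Big]_{n+1},\label{nu}
\end{gather}
where $[\ ]_{k}$ is the coefficient of $t^k$. The empty set contributes $1$ to $Z$, and only the finitely many $\lambda$ with $|\lambda|\le n+1$ contribute to $\nu$. The terms with given $|\lambda|$ are added as rational functions before numerical weights are substituted. Their sum has poles only along $\sigma_n=0$.

\begin{teo}\label{main}
If $F$ has a graded stabilisation, then, for any $n$ and any corank,
\[\mu_I(F)=\nu(w,d).\]
\end{teo}

For a partition $\kappa$, write $\Delta_\kappa=\det(c_{\kappa_i+j-i})$.

\begin{teo}\label{range}
\begin{enumerate}
\item If $n\le14$ or $n=16$, then $F$ has a graded stabilisation, so $\mu_I(F)=\nu(w,d)$.
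\item The same holds for every $n$ if the local algebra of $F$ is a quotient of $\C[[x,y]]/(xy)$ or of $\C[[x,y]]/(x^2-y^3)$, or if the contact class of $F$ has codimension at most $15$ in the jet space.
\item If $n=15$, then $\mu_I(F)=\nu(w,d)-\#\Theta$, where
\begin{multline*}
\#\Theta=\frac1{\sigma_{15}}\big(\Delta_{444111}+4\Delta_{54411}+5\Delta_{6441}+10\Delta_{5541}\\
+2\Delta_{744}+15\Delta_{654}+20\Delta_{555}\big)
\end{multline*}
is the number of unstable points of a generic perturbation.
\end{enumerate}
\end{teo}

\subsection*{Evaluation by Young diagrams}
For a box of a Young diagram $\lambda\subset\mathbb N^2$, let $a$ and $l$ be the numbers of boxes beyond it in the first and second direction. For $r\ge1$ put
\[
h_r(\lambda;p,q)=\prod_{r\,\mid\, a+l+1}\big((a+1)p-lq\big)\big((l+1)q-ap\big),
\]
the product being over the boxes whose hook length is divisible by $r$. Call $\lambda$ \emph{$r$-balanced} if $i-j$, for $(i,j)\in\lambda$, takes each value modulo $r$ equally often. In the next statement $w$ and $d$ are indeterminates.

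\begin{teo}\label{eval}
\begin{enumerate}
\item There are polynomials $R_j\in\Q[c_1,\dots,c_j]$, of weighted degree $j$ and independent of $n$, such that
\[Z=\exp\Big(s_0\sum_{j\ge0}R_jt^{j+1}\Big).\]
In particular, a weight and a degree which are equal may be deleted without changing $Z$.
\item For $n=2$,
\begin{equation}\label{hook1}
Z=\sum_{\lambda}\frac{1}{h_1(\lambda;w_1,w_2)}\prod_{(i,j)\in\lambda}\varphi(iw_1+jw_2).
\end{equation}
For $n=3$, $w=(rp,rq,p+q)$, $d_3=r(p+q)$ and arbitrary $d_0,d_1,d_2$,
\begin{equation}\label{hookr}
Z=\sum_{\lambda\ r\text{-balanced}}\frac{1}{h_r(\lambda;p,q)}\prod_{\substack{(i,j)\in\lambda\\ r\,\mid\, i-j}}\varphi(ip+jq).
\end{equation}
\item Let $\mathcal N=\{w_1,\dots,w_n\}$ if $n\ge4$. If $n=3$, let $\mathcal N$ consist of the three $w_a$ and the three $w_a+w_b$ with $a<b$. Put
\[
L_iP=\sum_{\beta\in\mathcal N}P|_{d_i=\beta}\prod_{\beta'\in\mathcal N\setminus\{\beta\}}\frac{d_i-\beta'}{\beta-\beta'}.
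\]
Then, for $j\le19$,
\begin{equation}\label{lagr}
R_j=\sum_{\emptyset\ne J\subset\{0,\dots,n\}}(-1)^{|J|-1}\Big(\prod_{i\in J}L_i\Big)R_j.
\end{equation}
\end{enumerate}
\end{teo}

The right hand side of \eqref{lagr} uses only values of $R_j$ at which some $d_i$ lies in $\mathcal N$. If $d_i=w_a$, part (1) lowers $n$ by one. If $n=3$ and, say, $d_3=w_1+w_2$, then $R_j$ has degree at most $j$ in $w_3$. It is therefore given by Lagrange's formula from its values at $w_3=(w_1+w_2)/r$, $1\le r\le j+1$, which come from \eqref{hookr}. As $\nu$ involves only $R_0,\dots,R_n$, the sums \eqref{hook1} and \eqref{hookr} evaluate it for all $n\le19$.

They also suffice in Theorem \ref{range}(2). Since $dF_0$ is equivariant, we may delete pairs until the number of weights is the corank. In corank at most two, \eqref{hook1} applies. The remaining germs have corank three and four independent quadratic parts (see Section \ref{class}). One of these involves a mixed monomial, so $d_i=w_a+w_b$ for some $i$ and $a<b$.

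\begin{re}
For one weight, $Z=\sum_k\varphi(0)\varphi(w_1)\cdots\varphi((k-1)w_1)/(k!\,w_1^k)$. This gives $R_0=-1$, $R_1=c_1/2$ and $R_2=(7c_2-2c_1^2)/6$, the first terms of the Master Series of \cite{KR}. For $n=2$ and $d=(2w_1,w_1+w_2,2w_2)$, five diagrams contribute to \eqref{hook1}. At $w_1=w_2=1$ they give
\[
Z=1+\frac1{(1+2t)^3}\Big(-8t(1+t)^2+\frac{4t^2(4+3t+2t^2)}{(1+t)^2}-\frac{8t^3}{(1+t)^4}\Big).
\]
Adding two or three parameters of weight one yields $\nu=3$ and $\nu=1$. These are also the values of the formulas of \cite{PP} for $n=4$ and $n=5$.
\end{re}

\section{Hilbert schemes and the image Milnor number}

Write $V=\C^n$ and $W=\C^{n+1}$. By the Mather--Gaffney criterion and homogeneity, $F\colon V\to W$ is finite and is stable over $W\setminus\{0\}$. Equivariant integrals over non-compact spaces are defined by localisation.

\subsection*{Two tangent bundles}
Fix $k\ge2$. Take a log resolution $\hat H\to H_k$ of the locus of non-reduced subschemes which is functorial for smooth morphisms \cite[Theorems 3.35 and 3.36]{Kol}. It is an isomorphism over the reduced subschemes, and their complement is a simple normal crossing divisor $D$. The torus action lifts to $\hat H$. We write $\xi$ for the subscheme under a point $p\in\hat H$, and $\cO$ for the bundle with fibres $\cO_\xi$. Off $D$, the tangent bundle is $V\otimes\cO$. The next lemma is a variant of \cite[Theorem B]{Sta}.

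\begin{lem}\label{anchor}
This identification extends to a map $\rho\colon V\otimes\cO\to T_{\hat H}(-\log D)$. If a vector field $\zeta$ satisfies $\rho(\zeta|_\xi)=0$ at $p$, then it induces a derivation of $\cO_\xi$ with trace zero.
\end{lem}

\begin{proof}
For a polynomial field $\zeta$, the map $(x,s)\mapsto(x+s\zeta(x),s)$ induces an \'etale map from a neighbourhood of $H_k\times\{0\}$ to $H_k\times\C$. It is the identity at $s=0$ and respects reducedness. By functoriality it lifts to the resolution, and its derivative at $s=0$ is a vector field tangent to $D$. Polynomial fields give local frames of $V\otimes\cO$, so $\rho$ exists.

If $\rho(\zeta|_\xi)=0$, then the induced field on the Hilbert scheme vanishes at $\xi$. This means that $\zeta$ preserves the ideal of $\xi$. Choose polynomials $b_1,\dots,b_k$ forming a frame of $\cO$ near $p$, and write $\zeta(b_i)=\sum_jM_{ij}b_j$ in $\cO$. The function $\delta=\det(\operatorname{Tr}(b_ib_j))$ equals $\det(b_i(x_j))^2$ at a reduced scheme $\{x_1,\dots,x_k\}$. Hence $d\delta/\delta$ is a logarithmic form, and its value on $\rho(\zeta)$ is $2\operatorname{tr}M$. This identity holds off $D$, and so everywhere. Evaluating at $p$ finishes the proof.
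\end{proof}

On $\hat H\times W$ consider the bundles
\[
E^{\log}=T_{\hat H}(-\log D)\oplus W,\qquad E^\taut=(V\otimes\cO)\oplus W,\qquad N=W\otimes\cO.
\]
We write $E^\bullet$ for either of the first two, and use the same letter for a section of $E^\taut$ and for its image in $E^{\log}$. The Euler fields of $V$ and $W$ give an invariant section $v$. It is nowhere zero in both bundles. Indeed, a subscheme preserved by the Euler field is supported at the origin, and the trace in Lemma \ref{anchor} is then positive because $k\ge2$.

A perturbation $f$ defines the section $\gamma_f(p,y)=(f-y)|_\xi$ of $N$. Let $Y_k$ be its zero set over $B$. It is compact, since the Hilbert--Chow map is proper. Differentiating $\gamma_f$ with an $S^1$-invariant connection gives $\psi_f^{\log}\colon E^{\log}\to N$, and composing with $\rho$ gives $\psi_f^\taut$. Along $Y_k$,
\[
\psi_f^\taut(\zeta,\theta)=(df(\zeta)-\theta)|_\xi .
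\]
If $f$ is stable over $y$, then the infinitesimal stability equation, reduced modulo the ideal of $\xi$, shows that $\psi_f^\taut$ is onto at $(p,y)\in Y_k$. Hence so is $\psi_f^{\log}$.

Call $f$ \emph{transverse} if $\psi_f^{\log}$ is onto along $Y_k$ for all $k\ge2$. Equivalently, $\gamma_f$ is transverse to zero on the product of $W$ with each stratum of $(\hat H,D)$. Stable perturbations are transverse. So are generic ones, by the same argument for the stable unfolding followed by Sard's theorem. For transverse $f$, the space $Y_k$ is smooth of dimension $n+1-k$ or empty, and $\ker\psi_f^{\log}=T_{Y_k}(-\log D)$.

The pairs of holomorphic fields $(\zeta,\theta)$ with $df(\zeta)=\theta\circ f$ form a coherent sheaf near $B$. Choose $g$ global generators, and let $(\zeta_a,\theta_a)$ be their combination with coefficients $a\in\C^g$. A \emph{liftable field} over $\Omega\subset B$ is a continuous map $a\colon\Omega\to\C^g$. It gives the section
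\[
\eta(p,y)=\big(\zeta_{a(y)}|_\xi,\ \theta_{a(y)}(y)\big)
\]
of $\ker\psi_f^\bullet$ on the part of $Y_k$ over $\Omega$.

Every unfolding of $F$ is trivial near each point of $\partial B$. Transport the Euler fields by these trivialisations, and patch them by a partition of unity. We obtain a liftable field over $\partial B$ for which $\eta$ is close to $v$, and we call it the \emph{boundary field}. It points outwards. In particular, for transverse $f$, the space $Y_k$ is a manifold with boundary.

\subsection*{Characteristic classes and Euler numbers}
For $2\le k\le n+1$ put
\[
\chi_k^\bullet=\int_{\hat H\times W}e(N)\,c_{n+1-k}(E^\bullet-N).
\]
These equivariant integrals depend only on $(w,d)$. We write $e(K,\eta)$ for the Euler number of a bundle $K$ relative to a nowhere zero section $\eta$ on the boundary.

\begin{propo}\label{euler}
Let $f$ be transverse and let $\eta$ come from the boundary field. If $\psi\colon E^\bullet\to N$ is a surjection over $Y_k$ which equals $\psi_f^\bullet$ on $\partial Y_k$, then
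\[e(\ker\psi,\eta)=\chi_k^\bullet.\]
Moreover, $\chi_k^\bullet=0$ if $\psi_F^\bullet$ is onto at every zero of $\gamma_F$.
\end{propo}

\begin{proof}
Put $E=E^\bullet$ and $m=n+1-k$. Choose an $S^1$-invariant Hermitian metric, and let $\omega=\langle\cdot,v\rangle$ and $E'=\ker\omega$. Let $P=\PP(N^\vee)$ be the bundle of lines $\ell\subset N^\vee$. The bundle
\[
N\oplus\operatorname{Hom}(\ell,E'^\vee)
\]
has rank $\dim P$. It has a section $S_f$, made of $\gamma_f$ and the transpose of $\psi_f^\bullet|_{E'}$.

The section $S_F$ is equivariant. At the zeros of $\gamma_F$ we have $\psi_F^\bullet(v)=0$, so $S_F$ vanishes only where $\psi^\bullet_F$ is not onto. Its zero set therefore lies over $y=0$ and is compact. Apply the localisation theorem to its Euler class with compact support, and integrate along the fibres of $P$. Since $E=E'\oplus\C v$ equivariantly, the number of zeros of $S_F$ is
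\[
\int_{\hat H\times W}e(N)\,c_m(E'^\vee-N^\vee)=(-1)^m\chi_k^\bullet.
\]
This proves the last assertion.

No zeros appear over $\partial B$ when we pass from $F$ to $f$, or when we replace $\psi_f^\bullet$ by an extension of $\psi$ through a linear homotopy. So the number of zeros is unchanged. As $\gamma_f$ is transverse to zero, we may count the zeros of the second component on $P|_{Y_k}$.

The transpose of $\psi$ embeds $P|_{Y_k}$ in $\PP(E^\vee)|_{Y_k}$, and the count is its intersection number with the section $[\omega]$. Computed on $[\omega]\cong Y_k$, this is the number of zeros of $\omega$ as a section of $E^\vee/N^\vee=(\ker\psi)^\vee$. On the boundary, $\operatorname{Re}\omega(\eta)>0$, so $\omega$ is homotopic there to $\langle\cdot,\eta\rangle$ through nowhere zero sections. Hence the number is $(-1)^me(\ker\psi,\eta)$.
\end{proof}

\begin{propo}\label{logformula}
For every $F$,
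\[
\mu_I(F)=\sum_{k=2}^{n+1}(-1)^{n+1-k}\chi_k^{\log},\qquad
\nu(w,d)=\sum_{k=2}^{n+1}(-1)^{n+1-k}\chi_k^\taut.
\]
\end{propo}

\begin{proof}
Let $f$ be transverse. Let $U_k$ be the space of $k$-element subsets of the fibres of $f$ over $B$, so that $U_k=Y_k\setminus D$ for $k\ge2$. Proposition \ref{euler} and the logarithmic Poincar\'e--Hopf theorem give $\chi_k^{\log}=\chi(U_k)$. This is also the compactly supported Euler characteristic, since the links along $D$ are tori. Furthermore, $U_k=\emptyset$ for $k>n+1$, and $U_1\cong F^{-1}(B)$ is contractible. The identity $\sum_{k\ge1}(-1)^{k-1}\binom rk=1$, valid for $r\ge1$, now gives
\[
\chi(\operatorname{Im}f\cap B)=1+\sum_{k=2}^{n+1}(-1)^{k-1}\chi_k^{\log}.
\]

The integrand of $\chi_k^\taut$ comes from $H_k\times W$. At $I_\lambda$, the weights of $V\otimes\cO$ and of $N$ are $w_i-\alpha\cdot w$ and $d_j-\alpha\cdot w$, with $\alpha\in\lambda$. By localisation, the terms with $|\lambda|=k$ contribute $(-1)^{n+1-k}\chi_k^\taut$ to \eqref{nu}. The terms with $k=0$ and $k=1$ contribute $(-1)^{n+1}$ and $(-1)^n$, which cancel.
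\end{proof}

\subsection*{Gluing Euler fields}
Theorem \ref{main} follows from Propositions \ref{euler} and \ref{logformula}, together with the case $\Omega=B$ of the next result.

\begin{propo}\label{compare}
Let $\Omega\subset B$ be a compact domain with smooth boundary, over which $f$ is stable with graded local algebras. Let $\eta$ come from a liftable field over $\partial\Omega$ whose target component is transverse to $\partial\Omega$. Then, on the part of $Y_k$ over $\Omega$,
\[
e(\ker\psi_f^\taut,\eta)=e(\ker\psi_f^{\log},\eta).
\]
\end{propo}

\begin{proof}
Let $Q_y$ be the algebra of the fibre $f^{-1}(y)$. If $\theta_a(y)=0$, then $\zeta_a$ induces a derivation of $Q_y$. Every derivation arises in this way. Indeed, let $\zeta$ represent it, so that $df(\zeta)$ has coefficients in $f^*\m_y$. Multiplying the stability equation by $\m_y$ gives $df(\zeta)=df(\zeta')+\theta\circ f$, where $\zeta'$ has coefficients in $f^*\m_y$ and $\theta(y)=0$. Write $(\zeta-\zeta',\theta)$ in the generators and evaluate the coefficients at $y$.

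Call a derivation \emph{expanding} if, at each point of the fibre, its eigenvalues on $\m/\m^2$ have positive real part. Let $G\subset\Omega\times\C^g$ be the set of $(y,a)$ such that either $\theta_a(y)\ne0$, or $\theta_a(y)=0$ and $\zeta_a$ is expanding on $Q_y$.

The set $G$ is open. A pair lies outside it exactly when $\theta_a(y)=0$ and, at some $x\in f^{-1}(y)$, the linear part of $\zeta_a$ has a unit eigenvector in $\ker df_x$ whose eigenvalue has real part $\le0$. This condition is closed because $f$ is proper.

We claim that each fibre $G_y$ is weakly contractible. Let $Q$ be a local factor of $Q_y$, and let $M_i$ be the composition factors of $\m/\m^2$ under $\operatorname{Der}Q$. The image of $\operatorname{Der}Q$ in $\bigoplus\mathfrak{gl}(M_i)$ is reductive. The central component of an Euler derivation $\epsilon$ acts on $M_i$ as the positive scalar $\operatorname{tr}(\epsilon|M_i)/\dim M_i$. Hence there is $a_0$, with $\theta_{a_0}(y)=0$, which acts by positive scalars on all the $M_i$ of all the local factors. Translation by $sa_0$, $s\ge0$, preserves $G_y$, and for large $s$ it moves any given compact subset of $\C^g$ into $G_y$. So any sphere in $G_y$ can be moved, inside $G_y$, to one whose convex hull lies in $G_y$. This proves the claim.

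Since $G$ is open, $G\to\Omega$ is a microfibration. A microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{Wei}. Thus the given section of $G$ over $\partial\Omega$ extends to $\Omega$, and this extends $\eta$.

As a section of $E^{\log}$, the extension has no zero on $D$. At such a zero $\theta_a(y)=0$, so $\zeta_a$ is expanding, and by Lemma \ref{anchor} it induces a traceless derivation of the quotient $\cO_\xi$ of $Q_y$. But the nilradical of $\cO_\xi$ is nonzero, the eigenvalues on it have positive real part, and the other eigenvalues are zero. This is a contradiction.

Consequently $\eta$ has the same compact zero set in both bundles, disjoint from $D$. Near this set $\rho$ identifies the two bundles and the two sections, so the Euler numbers agree.
\end{proof}

\subsection*{How to evaluate the formula}
We now prove Theorem \ref{eval}. The cumulant argument in (1) is standard for tautological integrals; compare \cite{Ren}. The analogous exponential form of higher Thom polynomials is in \cite{KR}.

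\begin{proof}[Proof of (1)]
For a finite set $S$, let $X_S$ be the closure of the configurations of distinct points in $V^S\times\prod_{A\subset S}\Hilb^{|A|}(V)$. It is proper over $V^S$ and carries tautological bundles $\cO_A$. Let $\Phi_A$ be the product of the values of $\varphi$ on the Chern roots of $\cO_A^\vee$. Then $Z=\sum_k\frac1{k!}\int_{X_S}\Phi_S$, where $S=\{1,\dots,k\}$. For a partition $\pi$ of $S$, the map $X_S\to\prod_{A\in\pi}X_A$ is proper and birational. Therefore
\[
\log Z=\sum_{k\ge1}\frac1{k!}\int_{X_S}\ \sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}\Phi_A.
\]

For $C\subset S$, the restriction maps between the $\cO_A$, $A\subset C$, form a cube. Where $C$ splits into two nonempty parts with disjoint supports, this cube is a sum of two cubes, each constant in some direction. Its total complex is therefore exact outside the locus $X_S^C$ where all points of $C$ coincide. So the class $\sum_{A\subset C}(-1)^{|C\setminus A|}\operatorname{ch}\cO_A$ is supported on $X_S^C$.

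Now $\log(\Phi_A/\varphi(0)^{|A|})$ is linear in $\operatorname{ch}\cO_A$. M\"obius inversion gives
\[
\Phi_A=\varphi(0)^{|A|}\prod_{\emptyset\ne C\subset A}(1+g_C),
\]
with $g_C$ supported on $X_S^C$. Expand the sum over $\pi$ in the $g_C$. Only the products whose sets $C$ connect $S$ survive, and these are supported over the small diagonal $V\subset V^S$. The integral of such a class is a polynomial in $w$ divided by $\sigma_n$.

Thus the coefficients of $\sigma_n\log Z$ are polynomials in $w$ and $d$. They vanish at $d_j=0$, since every nonempty $\lambda$ contains $0$. Hence $\log Z=s_0\sum R_jt^{j+1}$, where $R_j$ is a homogeneous polynomial of degree $j$, symmetric in $w$ and in $d$.

Next let $d_n=w_n$. Only the $\lambda\subset\mathbb N^{n-1}$ then contribute to \eqref{Z}. Near such an ideal every subscheme is a graph over its projection to $\C^{n-1}$. So $H_k(\C^n)$ is locally the total space of $\cO$ over $H_k(\C^{n-1})$, and
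\[
e_\lambda(w_1,\dots,w_n)=e_\lambda(w_1,\dots,w_{n-1})\Big/\prod_{\alpha\in\lambda}(w_n-\alpha\cdot w).
\]
It follows that deleting $w_n$ and $d_n$ leaves $Z$ unchanged. A doubly symmetric polynomial with this cancellation property is a polynomial in the $c_i$ \cite{Ste}. Since $c_1,\dots,c_j$ are algebraically independent for large $n$, one polynomial $R_j$ serves for all $n$.
\end{proof}

\begin{proof}[Proof of (2)]
The scheme $\Hilb^k(\C^2)$ is smooth and irreducible, and its tangent weights at $I_\lambda$ are the factors of $h_1$ \cite[Proposition 5.8]{Nak}. This gives \eqref{hook1}.

In \eqref{hookr}, the surface $\Sigma=\{x_1x_2=x_3^r\}$ has degree $d_3$. Its equation defines a section of a bundle of rank $k$ on $H_k(\C^3)$, with Euler class $\prod_\alpha(d_3-\alpha\cdot w)$. The scheme $\Hilb^k(\Sigma)$ is irreducible \cite{Zhe}, hence of the expected dimension $2k$, and the section is transverse at its general point. So this factor of the integrand replaces $H_k(\C^3)$ by $\Hilb^k(\Sigma)_{\mathrm{red}}$.

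Write $\Sigma=\C^2/\Gamma$, with $\Gamma\subset SL_2$ cyclic of order $r$, and give $\C^2$ the weights $p,q$. The $\Gamma$-invariant ideals of $\C^2$ whose quotient is $k$ times the regular representation form a smooth variety. Taking invariants makes it a resolution of $\Hilb^k(\Sigma)_{\mathrm{red}}$ \cite{CGGS}. Its fixed points are the $r$-balanced diagrams with $rk$ boxes. Its tangent spaces, and the fibres of the pullback of $\cO$, are the $\Gamma$-invariant parts of those on $\Hilb^{rk}(\C^2)$. These are selected by $r\mid a+l+1$ and by $r\mid i-j$, respectively. Localisation gives \eqref{hookr}.
\end{proof}

\begin{proof}[Proof of (3)]
The operator $L_i$ takes the remainder on division by $\prod_{\beta\in\mathcal N}(d_i-\beta)$. Hence $\prod_i(1-L_i)R_j$ is homogeneous of degree $j$ and divisible by a polynomial of degree $(n+1)|\mathcal N|\ge20$. It vanishes for $j\le19$.
\end{proof}

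\section{The $\mu_I$ formulas for $n\le16$}

Here we prove Theorem \ref{range}. A germ of corank three has a quadratic part $\operatorname{Sym}^2(\ker dF_0)\to\operatorname{coker}dF_0$, a map from dimension six to dimension four. Let $\Theta$ be the closure of the set of jets of corank three for which this map is not onto. It is irreducible of codimension $12+3=15$. A general net of conics is equivalent to
\[
q_\tau=(x_1^2+\tau x_2x_3,\ x_2^2+\tau x_1x_3,\ x_3^2+\tau x_1x_2)
\]
for some $\tau$ \cite{Wal}, so a general germ in $\Theta$ has the local algebra of $(q_\tau,x_1x_2x_3)$. Nets form a variety of dimension $9>\dim PGL_3$. Therefore every contact class in $\Theta$ has codimension at least $16$.

We need the following fact, which is proved in Section \ref{class}.

\begin{lem}\label{list}
Outside $\Theta$ and a contact invariant set $\Xi$ of codimension at least $17$, all finite germs $(\C^n,0)\to(\C^{n+1},0)$ have graded local algebras, and finitely many algebras of each length occur.
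\end{lem}

\subsection*{The cases without correction}
If a stable unfolding has finitely many contact classes in some open set, then its generic member is stable there. This is Sard's theorem, applied to the projections of the multi-singularity strata to the parameter space. For $n\le16$ a generic perturbation avoids $\Xi$, and for $n\le14$ it also avoids $\Theta$. Lengths are bounded by that of $F$, so Lemma \ref{list} gives (1) for $n\le14$.

Let $n=16$, and suppose that the jet of $F$ at $0$ lies in $\Theta$. The preimage of $\Theta$ in $V$ then has positive dimension, so it contains a point $x\ne0$. The germ at $x$ is stable and its contact class has codimension at least $16$. That class therefore occurs at isolated points. But it occurs along the $\C^*$-orbit of $x$, a contradiction. Thus $F$ and its perturbations avoid $\Theta$, and (1) follows.

For (2), a node or a cusp deforms only to curves with nodes and cusps. In the first two cases, all nearby algebras are thus again quotients of these two rings. By the first step of Section \ref{class}, they are graded and finite in number. In the last case, all nearby contact classes have codimension at most $15$, so they lie outside $\Theta\cup\Xi$.

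\subsection*{The formula for $\boldsymbol{n=15}$}
We first treat the model germ
\[
F_\tau(x,A,b)=\big(q_\tau(x)+Ax,\ x_1x_2x_3+b(x),\ A,\ b\big).
\]
Here $A$ is a $3\times3$ matrix with zero diagonal, and $b$ is a combination of the six monomials $x_i$ and $x_ix_j$, $i<j$. The three linear coefficients of $b$ have weight two. The other twelve variables have weight one.

\begin{lem}\label{model}
For all but countably many $\tau$, the germ $F_\tau$ is $\A$-finite, with $\mu_I=0$ and $\nu=1$.
\end{lem}

\begin{proof}
For general $\tau$, the local algebra $Q$ has graded pieces $Q_0,Q_1,Q_2$ of dimensions $1,3,3$, and its socle is $Q_2$. The normal space to the contact class of $(q_\tau,x_1x_2x_3)$ is the quotient of $Q^4$ by the partial derivatives. It has a basis made of the four constant vectors, the twelve directions of $A$ and $b$, and $\partial q_\tau/\partial\tau$. The last vector spans $(\C^3\otimes Q_2)/\mathfrak{gl}_3$, the normal line to the orbit of the net. So the unfolding $\mathcal F=(F_\tau,\tau)$ is stable.

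Off the $\tau$-axis, each contact class of $\mathcal F$ occurs along a $\C^*$-orbit, and so has codimension at most $15$. By Lemma \ref{list} there are finitely many of them. On each stratum the function $\tau$ has countably many critical values. For the other values, $F_\tau$ is stable off the origin. Its generic perturbation is another $F_{\tau'}$, whose image is contractible. Hence $\mu_I(F_\tau)=0$.

We compute $\nu$ by Proposition \ref{logformula}. For $k\ge8$ the set $Y_k$ is empty. For $\xi=\operatorname{Spec}Q$, the cokernel of $\psi^\taut$ is the normal line above, defined by a bilinear form $\beta\colon\C^3\otimes Q_2\to\C$. The cyclic permutation of the $x_i$ and the matrix $\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$ preserve $\beta$ up to scalars, and together they act irreducibly on $Q_2$. So $\beta$ is nondegenerate. Every nonzero ideal of $Q$ meets $Q_2$, and therefore $\psi^\taut$ is onto at every proper subscheme of $\operatorname{Spec}Q$. Proposition \ref{euler} gives $\chi_k^\taut=0$ for $k\ne7$.

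It remains to describe the zero set of $\gamma_{F_\tau}$ in $H_7\times W$. The map $\Pi(x,A)=(q_\tau+Ax,A)$, from $\C^9$ to $\C^9$, is flat of degree eight. Its fibre algebras $Q'$ are Gorenstein, with the square-free monomials as a basis. A point of $W$ amounts to a fibre of $\Pi$ and an element $h\in Q'$ whose coefficient of $x_1x_2x_3$ is one. The fibre of $F_\tau$ is $Q'/(h)$. It has length seven exactly when $h$ spans the annihilator of the maximal ideal of a point.

These annihilators form a line bundle on the source of $\Pi$. The coefficient of $x_1x_2x_3$ is nonzero on it at the origin, hence everywhere by homogeneity. Conversely, the coordinates of the point are the coefficients of $x_1x_2x_3$ in the $x_ih$. So the reduced zero set is $\C^9$, with all weights one. It has the expected dimension, and multiplicity one because $F_\tau$ is stable off the origin. At its fixed point, $E^\taut-N=W+(V-W)\otimes Q$ has character
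\[
(9z+6z^2+z^3)+(3z-3z^2-z^3)(1+3z^{-1}+3z^{-2})=9z^{-1}.
\]
Thus $\chi_7^\taut=(-1)^9$ and $\nu=1$.
\end{proof}

Now let $f$ be a generic perturbation of any $F$ with $n=15$. By transversality in the stable unfolding, $f$ meets $\Theta$ transversely in finitely many points. Each is the only point of its fibre, and its modulus $\tau$ satisfies Lemma \ref{model}. These points are unstable, since their contact classes have codimension $16$. Elsewhere $f$ is stable with graded local algebras.

At such a point, $f$ is induced from $\mathcal F$ by a base change transverse to the $\tau$-axis. Hence, in suitable coordinates, $f(x)=F_{\tau(x)}(x)$ for a function $\tau(x)$. This is $F_{\tau(0)}$ plus terms of higher weight. The same remains true if the coordinate changes are replaced by their $3$-jets, which are \'etale at the point. Rescaling by the weights now exhibits $f$, over a small ellipsoid $B_i$, as a perturbation of $F_{\tau(0)}$. By functoriality, these coordinate changes preserve $Y_k$ and the maps $\psi_f^\bullet$ along it.

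Modify $\psi_f^\taut$ over the interiors of the $B_i$ to make it onto along $Y_k$. This is possible because non-surjective maps have complex codimension $\dim Y_k+1$. Euler numbers are additive when we cut along the $\partial B_i$, using their boundary fields. Apply Proposition \ref{compare} to the complement of the $B_i$, and Proposition \ref{euler} to $B$ and to each $B_i$. If there are $\#\Theta$ points, we get
\[
\chi_k^\taut(F)-\chi_k^{\log}(F)=\#\Theta\cdot\big(\chi_k^\taut(F_\tau)-\chi_k^{\log}(F_\tau)\big).
\]
Proposition \ref{logformula} and Lemma \ref{model} give $\nu(w,d)-\mu_I(F)=\#\Theta$.

The jet extension of $F$ is equivariant and meets $\Theta$ at most at the origin. So $\#\Theta=tp(\Theta)/\sigma_{15}$, as in \cite[Theorem 5.3]{Oh}. The Thom polynomial $tp(\Theta)$ is a polynomial of degree $15$ in the $c_i$. By the proof of Theorem \ref{eval}(3), it is determined by its value for three weights. There, the Porteous formula gives
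\[
tp(\Theta)=\prod_{i,j}(d_j-w_i)\cdot\bigg[\frac{\prod_{a\le b}(1-(w_a+w_b)t)}{\prod_j(1-d_jt)}\bigg]_3.
\]
In terms of the Schur polynomials $S_\kappa(w)$, the first three elementary symmetric functions of the six $w_a+w_b$ are
\[
4S_1,\qquad 5S_2+10S_{11},\qquad 2S_3+15S_{21}+20S_{111}.
\]
The factorisation formula for supersymmetric Schur functions reads
\[
\Delta_{(4+\kappa_1,4+\kappa_2,4+\kappa_3,1^m)}=(-1)^{|\kappa|}S_\kappa(w)\,S_m(d)\prod_{i,j}(d_j-w_i).
\]
Substituting gives the expression in Theorem \ref{range}(3).\qed

\section{Local algebras up to codimension $16$}\label{class}

We finish by proving Lemma \ref{list}. Corank $r$ has codimension $r(r+1)$, so we put $r\ge4$ into $\Xi$. For $r\le1$ the algebras are $\C[x]/(x^a)$. In the other cases, the algebra is defined by an ideal $I\subset\m^2$ with $r+1$ generators in $r$ variables.

\subsection*{Corank two}
The proper ideals of finite colength in $\C[[x,y]]/(xy)$ are $(x^a,y^b)$ and, after scaling, $(x^a+y^b)$. Those in the cusp ring $\C[[s^2,s^3]]$ are $(s^a,s^{a+1})$ and $(s^a+cs^{a+1})$, and a change of $s$ makes $c=0$. All the quotients are graded.

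Suppose that $I$ contains neither a node nor a cusp, and that $I\not\subset\m^3$. Then we may assume that the quadratic parts span $\langle x^2\rangle$ and that no generator involves $y^3$. This has codimension $6+5+3=14$. Give $x,y$ the weights $2,1$, and let $J_a$ be the ideal of terms of weight at least $a$. Thus $I\subset J_4=(x^2,xy^2,y^4)$. Let $L$ be the span of the parts of weight four of the generators. If $\dim L=3$, then $I=J_4$. The case $\dim L=1$ has codimension $18$. If $\dim L=2$, a graded change of coordinates makes $L$ one of
\[
\langle x^2+y^4,xy^2\rangle,\qquad\langle x^2,y^4\rangle,\qquad\langle x^2,xy^2\rangle,
\]
in codimensions $15$, $16$ and $16$.

In each case, $J_5$ is generated modulo $(L)$ by one monomial of weight five. Take the third generator in $J_5$. If it involves this monomial modulo $(L)$, then $I=(L)+J_5$ by Nakayama's lemma. Otherwise the codimension rises by one, and only the first $L$ needs attention. There $I=(x^2+y^4+ay^5,\,xy^2+by^5)+J_6$. The substitutions $x\mapsto x+\frac a2xy$ and $y\mapsto y+\frac b2x$ remove $a$ and $b$.

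Finally, $I\subset\m^3$ has codimension $15$. Outside codimension $17$, the cubic parts span the net apolar to $x^3+y^3$ or to $x^2y$. Either net generates $\m^4$, since a quartic with proportional partial derivatives is a fourth power. So $I$ is homogeneous.

\subsection*{Corank three}
Outside $\Theta$, the four quadratic parts are independent and apolar to a pencil of conics. There are finitely many pencils up to equivalence. If the pencil contains no double line, then no nonzero cubic has all its partial derivatives in it. The quadrics then generate $\m^3$, and $I$ is homogeneous. The other pencils are
\[
\langle z^2,xy\rangle,\qquad\langle x^2,y^2+2xz\rangle,\qquad\langle x^2,y^2\rangle,\qquad\langle x^2,xy\rangle,
\]
in codimensions $14$, $15$, $16$ and $17$. The last goes into $\Xi$.

For the first pencil the quadrics are $xz,yz,x^2,y^2$, and higher terms reduce to powers of $z$. Adding functions of $z$ to $x$ and $y$ removes them from the first two generators. If $z^a$ is the lowest remaining power, then $z^{a+1}\in\m I$. After scaling and possibly exchanging $x$ and $y$,
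\[
I=(xz,\ yz,\ x^2+z^a,\ y^2+\varepsilon z^a),\qquad\varepsilon\in\{0,1\}.
\]

For the second pencil, the same argument gives
\[
I=(xy,\ y^2-xz,\ yz+bx^a,\ z^2+cx^a),\qquad a\ge3,\quad(b,c)\ne(0,0).
\]
The flow of $z\partial_y-y\partial_x$ preserves the span of the quadrics, fixes the $x$-axis, and adds a multiple of $z^2$ to $yz$. So we may assume $bc=0$. After scaling, this leaves two graded algebras for each $a$.

For the third pencil we need only a general germ. The quadrics are $xy,xz,yz,z^2$, and the cubic terms reduce to $x^3$ and $y^3$. In general both occur in the last generator, and then $\m^4\subset I$. Adding multiples of $z$ to $x$ and $y$ removes $y^3$ from the second generator and $x^3$ from the third. Quadratic changes of coordinates remove the other cubic terms of the first three generators. Hence
\[
I=(xy,\ xz,\ yz,\ z^2+x^3+y^3),
\]
which is graded.\qed

\end{document}
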